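\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\suc}{succ}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{\upharpoonright}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fss}{\mathfrak{ss}}
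\newcommand{\Nt}[1]{Nt(#1)}
\newcommand{\cNt}[1]{\chi Nt(#1)}
\newcommand{\pNt}[1]{\pi\chi Nt(#1)}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Supersplitting numbers and Noetherian type]{Supersplitting numbers, groupwise density, and the Noetherian type of $\beta\omega\setminus\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonincreasing sequence of regular uncountable cardinals is consistently the sequence $\fss_2,\fss_3,\ldots$ of supersplitting numbers, with the Noetherian type $\Nt{\beta\omega\setminus\omega}$ as its eventual value. In particular, for each $n\geq 2$, the partition relation $\binom{\omega_2}{\omega}\to\binom{\omega_1}{\omega}$ can hold for $n$ colors and fail for $n+1$. The same method gives $\Nt{\beta\omega\setminus\omega}=\omega_1$ with an arbitrarily large groupwise density number. In the Laver and Mathias models, $\beta\omega\setminus\omega$ has Noetherian type $\omega_2$ and local Noetherian type $\omega_1$. Regular spaces have countable local Noetherian $\pi$-type, but under CH a Hausdorff space need not. These results answer questions of Milovich.
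\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A sequence $\la f_\alpha\ra_{\alpha<\theta}$ of functions on $\omega$ with finite ranges is \emph{$\kappa$-supersplitting} if for each $x\in[\omega]^\omega$ there are fewer than $\kappa$ indices $\alpha$ for which $f_\alpha$ is eventually constant on $x$. For $2\leq n<\omega$, the \emph{supersplitting number} $\fss_n$ is the least $\kappa$ such that $n^\omega$ contains a $\kappa$-supersplitting sequence of length $\fc$. Allowing arbitrary finite ranges defines $\fss_\omega$.
\end{definition}

Milovich~\cite{milovich} introduced these cardinals in order to study the bases of $\omega^*=\beta\omega\setminus\omega$ as partially ordered sets.

\begin{definition}
A family of sets is \emph{$\kappa^{\mathrm{op}}$-like} if each of its members has fewer than $\kappa$ supersets in the family. The \emph{Noetherian type} $\Nt{X}$ of a space $X$ is the least infinite $\kappa$ for which some base of $X$ is $\kappa^{\mathrm{op}}$-like. Using local bases or local $\pi$-bases at a point $p$ instead defines $\cNt{p,X}$ and $\pNt{p,X}$. Their suprema over $p$ are the \emph{local Noetherian type} $\cNt{X}$ and the \emph{local Noetherian $\pi$-type} $\pNt{X}$.
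\end{definition}

Our notation for cardinal characteristics is that of Blass~\cite{blass}. Clearly $\cNt{X}\leq\Nt{X}$. By Lemma 2.6 and Theorem 2.14 of \cite{milovich},
\begin{equation}\label{eqchain}
\fs\leq\Nt{\omega^*}\leq\fss_\omega\leq\cdots\leq\fss_3\leq\fss_2.
\end{equation}
By Lemma 2.10 and Theorem 2.11 of the same paper,
\begin{equation}\label{eqreap}
\fr=\fc\ \text{ implies }\ \Nt{\omega^*}=\fss_\omega\leq\fss_2\leq\fc,
\end{equation}
whereas $\fr<\cf\fc$ implies $\Nt{\omega^*}=\fc^+$. The small values of $\Nt{\omega^*}$ obtained there all come from partitions into two pieces, and Question 3 of \cite{milovich} asks whether $\fss_\omega<\fss_2$ is consistent.

This is also a problem of the partition calculus. The relation $\binom{\theta}{\omega}\to\binom{\kappa}{\omega}_n$ says that every $n$-coloring of $\theta\times\omega$ is constant on some $I\times x$ with $|I|=\kappa$ and $x$ infinite. For regular uncountable $\kappa$, the pigeonhole principle shows that
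\begin{equation}\label{eqpolar}
\binom{\fc}{\omega}\to\binom{\kappa}{\omega}_n\quad\text{if and only if}\quad\kappa<\fss_n.
\end{equation}
The case $\kappa=\theta$ has been studied by Garti and Shelah~\cite{gs1,gs2} and by Brendle and Raghavan~\cite{br}. In that case the finite number of colors is irrelevant, since the two-color relation can be applied repeatedly. For $\kappa<\theta$ there is no room for a second application.

We will show that, for regular values, monotonicity is the only constraint on the supersplitting numbers. Given GCH and any regular uncountable $\kappa_2\geq\kappa_3\geq\cdots$, some cofinality-preserving extension satisfies $\fss_n=\kappa_n$ for all $n$ and $\Nt{\omega^*}=\min_n\kappa_n$ (Theorem~\ref{THMmain}). So each additional color can change the truth value of (\ref{eqpolar}), and no single $\fss_n$ provably equals $\Nt{\omega^*}$.

We also answer all parts of Question 4 of \cite{milovich}, which concerns the groupwise density number $\fg$ and the Laver model. Both $\Nt{\omega^*}$ and $\cNt{\omega^*}$ can be less than $\fg$, by an arbitrarily large gap (Theorem~\ref{THMg}). In contrast, Shelah~\cite{shelahg} proved $\fg\leq\fb^+$ in ZFC. In the Laver model, and in the Mathias model too, $\cNt{\omega^*}=\omega_1$ and $\Nt{\omega^*}=\omega_2$ (Theorem~\ref{THMlaver}). Thus the inequality in Question 7 of \cite{milovich} can hold between uncountable values. (Whether $\cNt{\omega^*}$ can be countable is a version of Isbell's problem, which was solved by Cancino-Manr\'iquez and Zapletal~\cite{cz}.) Finally, Question 10 of \cite{milovich} asks for a Hausdorff space of uncountable local Noetherian $\pi$-type. We construct one from CH and show that no such space is regular.

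Our forcing is a finite support iteration which is itself added by a closed forcing. This is a known device; Mildenberger and Shelah proposed it for increasing $\fg$ in the preprint \cite{ms}. The preservation argument for a single iterand uses the ranks of Baumgartner and Dordal~\cite{bd}, as adapted to Laver forcing with a filter by Brendle and Hru\v s\'ak~\cite{bh}. A different method of preserving splitting families, based on automorphisms, is due to Goldstern, Kellner, Mej\'ia, and Shelah~\cite{gkms}. The main new steps are Lemma~\ref{LEMtower}, which builds long towers that can be diagonalized without harming given supersplitting sequences, and Lemma~\ref{LEMcolor}, which distinguishes $n$ colors from $n+1$.

\section{Basic results}

Throughout this section, $\kappa$ is regular and uncountable. The letters $\sigma$ and $\tau$ always denote partial functions from $\omega$ to $\omega$, and $\tau[X]$ is the image of $X\cap\dom\tau$.

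\begin{lemma}\label{LEMminimal}
Let $\la g_\xi\ra_{\xi<\kappa}$ be a sequence of functions on $\omega$ with finite ranges contained in $\omega$. Then there are $B\in[\omega]^\omega$, $S\in[\kappa]^\kappa$, and a nonempty finite set $R$ with the following properties.
\begin{enumerate}
\item If $\xi\in S$, then $g_\xi(m)\in R$ for almost all $m\in B$.
\item If $C\in[B]^\omega$ and $c\in R$, then $C\cap g_\xi^{-1}\{c\}$ is finite for fewer than $\kappa$ many $\xi\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some triple satisfies (1), because $\kappa$ many $g_\xi$ have the same range. Take such a triple with $|R|$ minimal. A counterexample to (2) would give another with $R\setminus\{c\}$ in place of $R$.
\end{proof}

\begin{definition}
A \emph{filter base} is a nonempty $\cB\subseteq[\omega]^\omega$ that is directed downward by $\subseteq^*$. A set is \emph{$\cB$-positive} if it has infinite intersection with each member of $\cB$. The forcing $\bL(\cB)$, ordered by inclusion, consists of the trees $T$ of strictly increasing finite sequences from $\omega$ such that, for each $t\in T$ extending the stem of $T$, the set $\suc_T(t)=\{m:t\cat m\in T\}$ almost includes a member of $\cB$. We write $T_t$ for the set of nodes of $T$ comparable with $t$.
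\end{definition}

Conditions with the same stem have their intersection as a common extension, so $\bL(\cB)$ is $\sigma$-centered. By density, the generic function is dominating. Its range is a pseudointersection of $\cB$ and has infinite intersection with each $\cB$-positive set of the ground model.

\begin{lemma}\label{LEMrank}
Let $\la f_\alpha\ra_{\alpha<\theta}$ be $\kappa$-supersplitting and let $\cB$ be a filter base. Suppose that, whenever $\tau[X]$ is infinite for all $X\in\cB$, the set
\[
J(\tau)=\{\alpha<\theta: f_\alpha\text{ is eventually constant on }\tau[X]\text{ for some }X\in\cB\}
\]
has size less than $\kappa$. Then $\la f_\alpha\ra_{\alpha<\theta}$ remains $\kappa$-supersplitting after forcing with $\bL(\cB)$. In particular, this is so if $|\cB|<\kappa$.
\end{lemma}
\begin{proof}
Let $\dot y$ name an infinite subset of $\omega$, with increasing enumeration $\la\dot y_k\ra_{k<\omega}$. Say that $s$ \emph{favors $v$ at $k$} if each condition with stem $s$ has an extension forcing $\dot y_k=v$. If $s$ favors some value at $k$, then choose such a value $v(s,k)$ and set $r_k(s)=0$. Note that $v(s,k)\geq k$. By recursion on $\rho>0$, set $r_k(s)=\rho$ if $s$ has no smaller rank and $\{m:r_k(s\cat m)<\rho\}$ is $\cB$-positive.

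Every $s$ receives a rank. Indeed, if $s$ is unranked, then the set of $m$ for which $s\cat m$ is unranked almost includes a member of $\cB$. So there is a condition with stem $s$ all of whose nodes above $s$ are unranked. But the stem of an extension deciding $\dot y_k$ has rank $0$.

Set $y_s=\{v(s,k):r_k(s)=0\}$. When $r_k(t)=1$, define $\tau_{t,k}(m)=v(t\cat m,k)$ on the positive set $\{m:r_k(t\cat m)=0\}$. No fiber of $\tau_{t,k}$ is positive, since otherwise $t$ would favor the corresponding value. Hence $\tau_{t,k}[X]$ is infinite for all $X\in\cB$. Let $J$ be the union of all the sets $J(\tau_{t,k})$ and the set of $\alpha$ for which $f_\alpha$ is eventually constant on some infinite $y_s$. Then $|J|<\kappa$.

Suppose a condition $T$ with stem $s$ forces $f_\alpha(\dot y_k)=j$ for all $k\geq k_0$. It suffices to show that $\alpha\in J$. If $r_k(s)=0$ for all $k\geq k_0$, then $y_s$ is infinite and $f_\alpha(v(s,k))=j$ for all these $k$, so $\alpha\in J$. Otherwise fix $k\geq k_0$ with $r_k(s)>0$. A node of rank greater than $1$ has a positive set of immediate successors of smaller nonzero rank. So some $t\in T$ extending $s$ has $r_k(t)=1$. For each $m\in\suc_T(t)\cap\dom\tau_{t,k}$, an extension of $T_{t\cat m}$ forces $\dot y_k=\tau_{t,k}(m)$; hence $f_\alpha(\tau_{t,k}(m))=j$. Thus $\alpha\in J(\tau_{t,k})$.
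\end{proof}

The next lemma is a standard argument. Given an iteration and a generic filter $G$, we write $G_\beta$ for the restriction of $G$ to stage $\beta$, and $V_\beta$ for $V[G_\beta]$.

\begin{lemma}\label{LEMlimit}\
\begin{enumerate}
\item Countable forcing preserves $\kappa$-supersplitting sequences.
\item Let $\la\bP_\beta\ra_{\beta\leq\delta}$ be a finite support iteration, let $\la\delta_l\ra_{l<\omega}$ be strictly increasing and cofinal in $\delta$, and let $y\in[\omega]^\omega\cap V_\delta$. Then there are infinite sets $z_l\in V_{\delta_l}$ such that each $f\in\omega^\omega\cap\bigcup_{\beta<\delta}V_\beta$ that is eventually constant on $y$ is eventually constant on $z_l$ for all large $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\dot y$ name an infinite set and put $z_p=\{v:\exists q\leq p\ \,q\Vdash v\in\dot y\}$. There are countably many such sets, all infinite. If $p$ forces a ground model function to have value $j$ throughout $\dot y\setminus k$, then it has value $j$ throughout $z_p\setminus k$.

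For (2), let $\dot y$ name $y$. Let $z_l$ be the set of $v$ such that $v\in\dot y$ is forced by some $q\in\bP_\delta$ with $q\rest\delta_l\in G_{\delta_l}$. Then $y\subseteq z_l\in V_{\delta_l}$. Given $f$, take a name $\dot f$ from a stage before $\delta$ and $p\in G$ forcing that $\dot f$ has value $j$ throughout $\dot y\setminus k$. For large $l$, both $p$ and $\dot f$ belong to stage $\delta_l$. A witness $q$ to $v\in z_l\setminus k$ is compatible with every member of $G_{\delta_l}$, including one that extends $p$ and decides $\dot f(v)$. Hence $f(v)=j$.
\end{proof}

\section{Towers in a generic iteration}\label{SECgeneric}

Fix an uncountable cardinal $\lambda=\lambda^{<\lambda}$ and regular uncountable cardinals
\[
\lambda=\kappa_1\geq\kappa_2\geq\kappa_3\geq\cdots.
\]
We consider finite support iterations of the form
\[
\bP_{\alpha+1}=\bP_\alpha*\bL(\dot\cB_\alpha)*\bC.
\]
Here $\dot\cB_\alpha$ is given by fewer than $\lambda$ nice $\bP_\alpha$-names for subsets of $\omega$ and is forced to be a filter base. The poset $\bC$ is the countable forcing adding mutually generic Cohen functions $c^N_\alpha\in N^\omega$ for $2\leq N<\omega$. We use only nice names for conditions of the iterands, so $|\bP_\alpha|\leq\lambda$ for $\alpha\leq\lambda$.

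For each $N\geq 2$ we will protect a sequence $\la f^N_\alpha\ra_{\alpha<\lambda}$ in $N^\omega$. Everything in this section applies to either of the following two settings.
\begin{itemize}
\item[(I)] We set $f^N_\alpha=c^N_\alpha$ and $F^N_\delta=\la f^N_\alpha\ra_{\alpha<\delta}$.
\item[(II)] Each $\la f^N_\alpha\ra_{\alpha<\lambda}$ is a $\kappa_N$-supersplitting sequence given in the ground model, and $F^N_\delta$ is this whole sequence for every $\delta$.
\end{itemize}

\begin{definition}
Let $\bA$ be the set of iterations as above, of any length $\delta<\lambda$, such that $\bP_\beta$ forces $F^N_\beta$ to be $\kappa_N$-supersplitting for all $\beta\leq\delta$ and $N\geq 2$. Order $\bA$ by end extension.
\end{definition}

By Lemma~\ref{LEMlimit}(1), a member of $\bA$ of length $\delta$ can be extended by any $\dot\cB_\delta$ that is forced to satisfy the hypothesis of Lemma~\ref{LEMrank} for each pair $F^N_\delta,\kappa_N$. In particular, any filter base of size less than $\min_N\kappa_N$ will do.

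\begin{lemma}\label{LEMclosed}
The forcing $\bA$ has size at most $\lambda$, and the direct limit of a decreasing sequence in $\bA$ of length less than $\lambda$ belongs to $\bA$.
\end{lemma}
\begin{proof}
The first assertion follows from $\lambda^{<\lambda}=\lambda$. For the second, we may assume the direct limit has limit length $\delta$. Let $y\in[\omega]^\omega\cap V_\delta$. If $\cf\delta=\omega$, then by Lemma~\ref{LEMlimit}(2) each term of $F^N_\delta$ eventually constant on $y$ is, for some $l$, a term of $F^N_{\delta_l}$ eventually constant on $z_l$. There are fewer than $\kappa_N$ of these. If $\cf\delta>\omega$, then $y\in V_\beta$ for some $\beta<\delta$. Fewer than $\kappa_N$ terms of $F^N_\beta$ are eventually constant on $y$, and any remaining terms of $F^N_\delta$ are Cohen over $V_\beta$.
\end{proof}

Let $K$ be $\bA$-generic. Then $K$ determines an iteration $\la\bP_\alpha\ra_{\alpha\leq\lambda}$. Let $G$ be $\bP_\lambda$-generic over $V[K]$. The forcing $\bA$ preserves cofinalities and adds no sequences of length less than $\lambda$, and $\bP_\lambda$ is ccc in $V[K]$. So $V[K][G]$ has the same cofinalities as $V$. Moreover, each nice $\bP_\lambda$-name for a real lies in $V$ and is a $\bP_\beta$-name for some $\beta<\lambda$. Hence each set of fewer than $\lambda$ reals in $V[K][G]$ belongs to $V_\beta=V[G_\beta]$ for some $\beta<\lambda$. Writing ``$a$ forces'' for ``$\la a,1\ra$ forces,'' we also obtain the following.
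\begin{itemize}
\item[($*$)] Given an $(\bA*\dot\bP_\lambda)$-name for a real, every $a\in\bA$ has a proper extension, of length $\delta$ say, forcing that this real is given by a particular $\bP_\delta$-name.
\end{itemize}

\begin{lemma}\label{LEMvalues}
In $V[K][G]$ we have $\fb=\fc=\lambda$ and $\fss_N\leq\kappa_N$ for all $N\geq 2$. Moreover, $\fp=\fs=\Nt{\omega^*}=\fss_\omega=\min_N\kappa_N$.
\end{lemma}
\begin{proof}
There are at most $\lambda$ nice names for reals, and dominating reals are added cofinally often. Hence $\fb=\fc=\lambda$. The last two sentences of the previous proof apply to $\delta=\lambda$ and give $\fss_N\leq\kappa_N$. By density in $\bA$, each filter base of size less than $\min_N\kappa_N$ is used at some stage. So $\fp\geq\min_N\kappa_N$. Now apply $\fp\leq\fs$ and (\ref{eqchain}).
\end{proof}

\begin{definition}
For $1\leq n<\omega$, an \emph{$n$-cell} is a set $(f^N_\alpha)^{-1}\{j\}$ with $N>n$, $j<N$, and $\alpha<\lambda$. Given $X,Y\in[\omega]^\omega$, we say that $Y$ is \emph{$n$-faithful to $X$ over $V_\beta$} if $Y\subseteq^*X$ and, for every $\tau\in V_\beta$ and every $n$-cell $A$,
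\[
\tau[X]\not\subseteq^*A\quad\text{implies}\quad\tau[Y]\not\subseteq^*A.
\]
\end{definition}

This relation is reflexive and transitive, and it persists when $\beta$ is decreased.

\begin{lemma}\label{LEMtower}
The following holds in $V[K][G]$. Let $1\leq n<\omega$, $\mu<\kappa_n$, and $B\in[\omega]^\omega$, and let $\cG_i\subseteq[\omega]^\omega$ for $i<\mu$. Suppose that for all $i<\mu$, all $\beta<\lambda$, and all infinite $X\subseteq^*B$, some member of $\cG_i$ is $n$-faithful to $X$ over $V_\beta$. Then some infinite set is almost contained in a member of each $\cG_i$.
\end{lemma}
\begin{proof}
Fix $n$, $\mu$, and names for $B$ and $\la\cG_i\ra_{i<\mu}$. Wherever the hypothesis fails, redefine these names so that $B=\omega$ and $\cG_i=[\omega]^\omega$. Thus we may assume that the hypothesis is forced outright.

Given $a\in\bA$, we construct in $V$ a strictly decreasing sequence $\la a_i\ra_{i\leq\mu}$ below $a$, where $a_i$ has length $\delta_i$, together with nice $\bP_{\delta_i}$-names $\dot X_i$. We require that $a_i$ force the following.
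\begin{enumerate}
\item $X_0=B$, and $X_{h+1}\in\cG_h$ for all $h<i$.
\item $X_i$ is $n$-faithful to $X_h$ over $V_{\delta_h}$ for all $h\leq i$.
\end{enumerate}
Then $a_\mu$ will force that $X_\mu$ is as desired.

For $i=0$, apply ($*$) to the name for $B$. Given $a_i$ and $\dot X_i$, apply ($*$) to a name for a member of $\cG_i$ that is $n$-faithful to $X_i$ over $V_{\delta_i}$. Transitivity preserves (2).

Suppose $i\leq\mu$ is a limit. Let $a'\in\bA$ be the direct limit of $\la a_h\ra_{h<i}$; it has length $\delta=\sup_{h<i}\delta_h$. We claim that $a'$ can be extended by the filter base $\cB=\{X_h:h<i\}$. The required statements are absolute between $V_\delta$ and $V[K][G]$, so we may verify them in an arbitrary $V[K][G]$ with $a'\in K$.

Fix $N\geq 2$ and $\tau\in V_\delta$ such that every $\tau[X_h]$ is infinite. Let $J_h$ be the set of indices of terms of $F^N_\delta$ that are eventually constant on $\tau[X_h]$. The sets $J_h$ increase with $h$, each has size less than $\kappa_N$, and their union is $J(\tau)$. So $|J(\tau)|<\kappa_N$ if $\cf i<\kappa_N$. Suppose instead that $\cf i\geq\kappa_N$. Since $i<\kappa_n$, we have $N>n$. Since $\cf\delta=\cf i>\omega$, we have $\tau\in V_{\delta_h}$ for some $h<i$. Then (2) gives $J_{h'}=J_h$ whenever $h\leq h'<i$, so again $|J(\tau)|<\kappa_N$. This proves the claim.

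Let $a_i$ be the resulting extension of $a'$, and let $\dot X_i$ name the range of the $\bL(\cB)$-generic function. To verify (2), suppose $h<i$, $\tau\in V_{\delta_h}$, and $\tau[X_h]\not\subseteq^*A$ for an $n$-cell $A$. By induction, $\tau[X_{h'}]\not\subseteq^*A$ for all $h'<i$. If $A\in V_\delta$, then for each $k<\omega$ the set
\[
\{m\in\dom\tau:\tau(m)\notin A\cup k\}
\]
is in $V_\delta$ and is $\cB$-positive, so it meets $X_i$. Hence $\tau[X_i]\not\subseteq^*A$. If $A\notin V_\delta$, then we are in setting (I) and $A$ is a fiber of a function Cohen over $V_\delta[X_i]$. The preceding argument with $\emptyset$ in place of $A$ shows that $\tau[X_i]$ is infinite. So $\tau[X_i]\not\subseteq^*A$ by genericity.
\end{proof}

\section{Models of $\fss_\omega<\fss_2$}

In this section we work in setting (I). The combinatorial point of the next lemma is that, if $N>n$, then $N^\omega$ cannot be covered by $n$ sets of the form $\{f:f(v)=j\}$.

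\begin{definition}
Let $g\in n^\omega$ and $c<n$, and let $\sigma$ be injective with infinite domain. Call $g$ \emph{$\la\sigma,c\ra$-bad} if some $n$-cell $A$ satisfies
\[
\ran\sigma\not\subseteq^*A\quad\text{and}\quad\sigma[g^{-1}\{c\}]\subseteq^*A.
\]
\end{definition}

\begin{lemma}\label{LEMcolor}
In $V[K][G]$, let $2\leq n<\omega$ and let $\la g_\xi\ra_{\xi<\lambda}$ be a sequence in $n^\omega$. Then there are $B\in[\omega]^\omega$, $S\in[\lambda]^\lambda$, and $c<n$ such that, for every injective $\sigma$ with $\dom\sigma\in[B]^\omega$, there are fewer than $\lambda$ many $\xi\in S$ for which $g_\xi$ is $\la\sigma,c\ra$-bad.
\end{lemma}
\begin{proof}
Suppose not. Let $B_0$, $S_0$, and $R$ be given by Lemma~\ref{LEMminimal}; necessarily $R\subseteq n$. Starting with $B_0$ and $S_0$, apply the failure of the lemma to each $c\in R$ in turn. Each time, shrink the subset of $\omega$ to the domain of the injection obtained, and shrink the index set to the bad indices. This produces $B'\in[B_0]^\omega$, $S'\in[S_0]^\lambda$, and injections $\sigma_c$ with $B'\subseteq\dom\sigma_c\subseteq B_0$, such that $g_\xi$ is $\la\sigma_c,c\ra$-bad for all $\xi\in S'$ and $c\in R$. Choose witnessing $n$-cells $A_{\xi,c}$.

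Fix $c\in R$ and an $n$-cell $A$. If $A=A_{\xi,c}$, then $C=\{m\in\dom\sigma_c:\sigma_c(m)\notin A\}$ is an infinite subset of $B_0$ and $C\cap g_\xi^{-1}\{c\}$ is finite. By Lemma~\ref{LEMminimal}(2), this happens for fewer than $\lambda$ many $\xi$.

Choose $\beta<\lambda$ such that $V_\beta$ contains $B'$ and all the $\sigma_c$. By the previous paragraph and the regularity of $\lambda$, there is $\xi\in S'$ such that each $A_{\xi,c}$ is a fiber of some $c^N_\alpha$ with $N>n$ and $\alpha\geq\beta$. For almost all $m\in B'$, the value $c=g_\xi(m)$ is in $R$ and $\sigma_c(m)\in A_{\xi,c}$, since $\sigma_c$ is injective. Hence only finitely many $m\in B'$ satisfy
\begin{equation}\label{eqavoid}
\forall c\in R\quad\sigma_c(m)\notin A_{\xi,c}.
\end{equation}

On the other hand, the finitely many functions $c^N_\alpha$ involved are mutually Cohen generic over $V_\beta$. Given a finite condition on them, take any $m\in B'$ so large that nothing is yet decided at the points $\sigma_c(m)$. Statement (\ref{eqavoid}) forbids at most $n$ values for any one function at any one point, and each function has more than $n$ values available. So the condition extends to one forcing (\ref{eqavoid}). By genericity, (\ref{eqavoid}) holds for infinitely many $m\in B'$, a contradiction.
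\end{proof}

\begin{theorem}\label{THMmain}
Suppose $\lambda=\lambda^{<\lambda}$ is uncountable and $\nu^\omega<\lambda$ for all $\nu<\lambda$. Let $\lambda\geq\kappa_2\geq\kappa_3\geq\cdots$ be regular uncountable cardinals. Then some cofinality-preserving forcing extension satisfies $\fss_n=\kappa_n$ for all $n\geq 2$, as well as
\[
\fp=\fs=\Nt{\omega^*}=\fss_\omega=\min_n\kappa_n\quad\text{and}\quad\fb=\fc=\lambda.
\]
\end{theorem}
\begin{proof}
Work in $V[K][G]$. By Lemma~\ref{LEMvalues}, it remains to prove $\fss_n\geq\kappa_n$. Let $\la g_\xi\ra_{\xi<\lambda}$ be a sequence in $n^\omega$ and let $\omega\leq\mu<\kappa_n$. We will find an infinite set on which $\mu$ many $g_\xi$ are eventually constant.

Let $B$, $S$, and $c$ be as in Lemma~\ref{LEMcolor}. Partition $S$ into sets $S_i$ of size $\lambda$ for $i<\mu$, and set
\[
\cG_i=\{Y\in[\omega]^\omega: g_\xi\text{ is constant on }Y\text{ for some }\xi\in S_i\}.
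\]
It suffices to verify the hypothesis of Lemma~\ref{LEMtower}. Fix $i<\mu$, $\beta<\lambda$, and an infinite $X\subseteq^*B$. Increasing $\beta$, we may assume $X,B\in V_\beta$. The conditions of each iterand are reals, so induction gives $|\bP_\beta|\leq(|\beta|+2)^\omega$, computed in $V$. Hence $V_\beta$ has fewer than $\lambda$ reals. We may therefore choose $\xi\in S_i$ such that $g_\xi$ is not $\la\sigma,c\ra$-bad for any injective $\sigma\in V_\beta$ with $\dom\sigma\in[B]^\omega$. Set $Y=X\cap B\cap g_\xi^{-1}\{c\}$.

Suppose $\tau\in V_\beta$ and $\tau[X]\not\subseteq^*A$ for an $n$-cell $A$. In $V_\beta$, choose an injective $\sigma\subseteq\tau\rest(X\cap B)$ with range $\tau[X\cap B]$. Then $\ran\sigma\not\subseteq^*A$, so $\sigma[g_\xi^{-1}\{c\}]\not\subseteq^*A$ by the choice of $\xi$. Hence $\tau[Y]\not\subseteq^*A$. Taking $\tau$ to be the identity and $A$ to be a fiber of $c^{n+1}_\beta$, we see in particular that $Y$ is infinite. Thus $Y$ is in $\cG_i$ and is $n$-faithful to $X$ over $V_\beta$.
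\end{proof}

Under GCH, the theorem applies to any nonincreasing sequence of regular uncountable cardinals with $\lambda=\kappa_2^+$. It also applies with $\lambda=\omega_2$, which by (\ref{eqpolar}) yields the following.

\begin{corollary}
For each $n\geq 2$, it is consistent that $\fc=\omega_2$ and
\[
\binom{\omega_2}{\omega}\to\binom{\omega_1}{\omega}_n\qquad\text{but}\qquad\binom{\omega_2}{\omega}\not\to\binom{\omega_1}{\omega}_{n+1}.
\]
In particular, $\Nt{\omega^*}=\fss_\omega<\fss_n$ is consistent.
\end{corollary}
\begin{proof}
Set $\kappa_N=\omega_2$ for $N\leq n$ and $\kappa_N=\omega_1$ for $N>n$.
\end{proof}

\section{Models of $\Nt{\omega^*}<\fg$}

\begin{definition}
A family $\cG\subseteq[\omega]^\omega$ is \emph{groupwise dense} if it is closed downward in $\la[\omega]^\omega,\subseteq^*\ra$ and, for each partition of $\omega$ into finite intervals, contains the union of infinitely many of the intervals. The least number of groupwise dense families with empty intersection is $\fg$.
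\end{definition}

We now use setting (II). Since the protected sequences are present from the start, one dominating real can deal with all of their terms at once.

\begin{theorem}\label{THMg}
Suppose $\kappa$ is regular and $\omega_1\leq\kappa\leq\lambda=\lambda^{<\lambda}$. Then some cofinality-preserving forcing extension satisfies
\[
\cNt{\omega^*}\leq\fp=\fs=\Nt{\omega^*}=\fss_2=\kappa\quad\text{and}\quad\fg=\fb=\fc=\lambda.
\]
\end{theorem}
\begin{proof}
First add $\lambda$ Cohen reals $f_\alpha\in 2^\omega$, and call the resulting model $V$. It still satisfies $\lambda^{<\lambda}=\lambda$. As in Theorem 3.1 of \cite{milovich}, $\la f_\alpha\ra_{\alpha<\lambda}$ is $\omega_1$-supersplitting, because all but countably many $f_\alpha$ are Cohen over any given real. Form $V[K][G]$ in setting (II), with $f^N_\alpha=f_\alpha$ and $\kappa_N=\kappa$ for all $N\geq 2$. By Lemma~\ref{LEMvalues} and (\ref{eqchain}), it remains to prove $\fg\geq\lambda$.

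Let $\mu<\lambda$ and let $\cG_i$ be groupwise dense for $i<\mu$. We verify the hypothesis of Lemma~\ref{LEMtower} with $n=1$ and $B=\omega$. Fix $i$, $\beta$, and $X$; we may assume $X\in V_\beta$. From a real dominating over $V_\beta$ we obtain an interval partition such that each infinite subset of $\omega$ in $V_\beta$ meets almost all of the intervals. Let $Z\in\cG_i$ be a union of infinitely many of these intervals, and set $Y=X\cap Z$. Then $Y$ has infinite intersection with each member of $[X]^\omega\cap V_\beta$. In particular, $Y\in\cG_i$.

Suppose $\tau\in V_\beta$ and $\tau[X]\not\subseteq^*A$ for a $1$-cell $A$. Since $A\in V$, for each $k<\omega$ the infinite set $\{m\in X\cap\dom\tau:\tau(m)\notin A\cup k\}$ is in $V_\beta$, and so it meets $Y$. Hence $\tau[Y]\not\subseteq^*A$. Thus $Y$ is $1$-faithful to $X$ over $V_\beta$. Since $\mu<\kappa_1$, Lemma~\ref{LEMtower} provides a member of $\bigcap_{i<\mu}\cG_i$.
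\end{proof}

\section{Local Noetherian type and $\pi$-type}

The Laver and Mathias models are obtained from a model of CH by countable support iterations of length $\omega_2$. We use the following standard facts; see \cite{bj} and \cite{blass}. Both models satisfy $\fb=\fc=\omega_2$, and the Mathias model satisfies $\fh=\omega_2$. Each $\omega_1$-sequence of reals lies in some $V_\delta$ with $\delta<\omega_2$, and no new reals appear at stages of uncountable cofinality. The final model has the \emph{Laver property} over each $V_\delta$: if $h\in\omega^\omega$ is bounded by a function in $V_\delta$, then there is $S\in V_\delta$ with $h(k)\in S(k)$ and $|S(k)|\leq 2^k$ for all $k$. Both forcings have \emph{pure decision}: a name with finitely many possible values can be decided without lengthening the stem.

We regard the conditions of both forcings as trees of strictly increasing sequences. Thus a Mathias condition $\la s,C\ra$ is the tree with stem $s$ whose further entries are drawn from $C$. The first part of the next proof follows Laver's analysis of names in \cite{laver}. Repov\v s and Zdomskyy~\cite{rz} make a related use of that analysis.

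\begin{lemma}\label{LEMlaver}
Let $\ell$ be Laver or Mathias generic over $W$, and let $W'$ be an extension of $W[\ell]$ with the Laver property. Suppose $U\in W$ is a nonprincipal ultrafilter in $W$, and $X\in W'$ has infinite intersection with every member of $U$. Then $W$ contains a countable $\cY\subseteq[\omega]^\omega$ such that every $A\in W$ with $X\subseteq^*A\subseteq\omega$ almost includes a member of $\cY$.
\end{lemma}
\begin{proof}
By the Laver property, $W[\ell]$ contains an array of sets $S(k,e)\subseteq\ell(k)$, for $k<\omega$ and $e<2^k$, such that each $X\cap\ell(k)$ equals some $S(k,e)$. Fix a name $\dot S$ forced to be an array of this shape. Call a condition $T$ \emph{ready} if there are sets $u(t,e)\subseteq\omega$ and numbers $L(t\cat m)\leq m$ such that, for each $t\in T$ extending the stem,
\begin{enumerate}
\item $L(t\cat m)\to\infty$ as $m$ runs through $\suc_T(t)$, and
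\item $T_{t\cat m}$ forces $\dot S(|t|,e)\cap L(t\cat m)=u(t,e)\cap L(t\cat m)$ for all $m\in\suc_T(t)$ and $e<2^{|t|}$.
\end{enumerate}
Ready conditions are dense. Indeed, pure decision and fusion let us arrange that each $T_{t\cat m}$ decides the subsets $\dot S(|t|,e)$ of $m$. By compactness of $2^\omega$, we can then thin the successor sets so that the decided values converge for each $t$ and $e$. (For Mathias forcing, do this by a single diagonalization.) Let $u(t,e)$ be the limit. Now fix a ready $T$ in the generic filter, and let $\cY$ consist of those $u(t,e)$ that are infinite.

Suppose $A\in W$ almost includes $X$ but almost includes no member of $\cY$. Enlarging $A$ by a finite set, we may assume $X\subseteq A$. In $W$, choose for each $t\in T$ properly extending the stem a number $M(t)>\max\ran t$ such that every finite $u(t,e)$ is contained in $M(t)$ and every infinite $u(t,e)$ meets $M(t)\setminus A$.

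We claim that densely many $T'\leq T$ admit $Z\in U$ such that
\begin{equation}\label{eqthin}
Z\cap[L(t),M(t))=\emptyset\quad\text{and}\quad M(t)\leq L(t\cat m)
\end{equation}
whenever $t\in T'$ properly extends the stem of $T'$ and $m\in\suc_{T'}(t)$. Given a condition below $T$, build two extensions with its stem by alternating finite steps. In each step add one node to a Laver tree, or one element to the infinite part of a Mathias condition. Only finitely many nodes are added at a time. So, by (1), we can make the $L$-value of each new node exceed the $M$-values of all nodes added earlier to either tree. The two trees then have disjoint unions of intervals $[L(t),M(t))$, and one of these unions is not in $U$. This proves the claim.

Take such $T'$ and $Z$ with $T'$ in the generic filter. For large $k$, set $L_k=L(\ell\rest k)$ and $M_k=M(\ell\rest k)$. Then $L_k<M_k\leq L_{k+1}\leq\ell(k)$. By (2), there is $e$ such that
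\[
X\cap L_{k+1}=u(\ell\rest k,e)\cap L_{k+1}.
\]
Since $X\subseteq A$, this $u(\ell\rest k,e)$ is finite, so $X$ is disjoint from $[M_k,L_{k+1})$. Thus $X$ is almost contained in the union of the intervals $[L_k,M_k)$. By (\ref{eqthin}), $X\cap Z$ is finite, contrary to our hypothesis.
\end{proof}

\begin{theorem}\label{THMlaver}
In the Laver model and in the Mathias model, $\cNt{\omega^*}=\omega_1$ and $\Nt{\omega^*}=\omega_2$.
\end{theorem}
\begin{proof}
Since $\fd=\fc$, there is a P-point, by Ketonen's theorem (see \cite{blass}). Any countably many members of a local base at a P-point include a common member, so $\cNt{\omega^*}\geq\omega_1$.

Let $U\in\omega^*$. By the usual reflection argument (see \cite{bs}), there is a club $D\subseteq\omega_2$ such that $U\cap V_\delta\in V_\delta$ for all $\delta\in D$ of cofinality $\omega_1$. Each iterand adds a dominating real, and hence a set splitting all infinite sets of the preceding model. Passing to complements if necessary, choose for each $\alpha\in D$ a set $A_\alpha\in U\cap V_{\alpha+1}$ that splits all members of $[\omega]^\omega\cap V_\alpha$.

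Suppose some $X\in U$ is almost contained in $A_\alpha$ for all $\alpha$ in a set $J\subseteq D$ of order type $\omega_1$. Set $\delta=\sup J$. Apply Lemma~\ref{LEMlaver} to $V_\delta$, $U\cap V_\delta$, and $X$. The resulting $\cY$ is coded by a real of $V_\delta$, so $\cY\in V_\alpha$ for some $\alpha\in J$. Then $A_\alpha$ splits every member of $\cY$ and almost includes one of them, which is absurd. Therefore, if $U=\{B_\alpha:\alpha\in D\}$, then the clopen sets determined by the $A_\alpha\cap B_\alpha$ form an $\omega_1^{\mathrm{op}}$-like local base at $U$. Hence $\cNt{\omega^*}=\omega_1$.

Both models satisfy $\fr=\fc$, so $\Nt{\omega^*}=\fss_\omega\leq\omega_2$ by (\ref{eqreap}). In the Mathias model $\fs=\omega_2$, and we are done by (\ref{eqchain}). In the Laver model, it suffices to show that no sequence $\la g_\xi\ra_{\xi<\omega_1}$ is $\omega_1$-supersplitting. Choose $\delta<\omega_2$ with the sequence in $V_\delta$, and apply Lemma~\ref{LEMminimal} there to obtain $B$, $S$, and $R$. Fix $c\in R$ and a bijection $b\colon\omega\to B$ in $V_\delta$. Given a Laver tree $T\in V_\delta$, all but countably many $\xi\in S$ are such that $g_\xi\circ b$ takes the value $c$ infinitely often on $\suc_T(t)$ for every $t\in T$ extending the stem. For such $\xi$, retaining only those successors forces $g_\xi$ to be eventually constant on $b[\ran\ell]$, where $\ell$ is the next Laver real. By density, uncountably many $g_\xi$ are eventually constant on $b[\ran\ell]$.
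\end{proof}

\begin{corollary}
It is consistent that $\omega<\cNt{\omega^*}<\fh=\fs=\fg$.
\end{corollary}
\begin{proof}
Use the Mathias model, recalling that $\fh\leq\fs$ and $\fh\leq\fg$.
\end{proof}

Milovich~\cite{milovich} derived $\pNt{\omega^*}=\omega$ from a disjoint refinement theorem of Balcar and Vojt\'a\v s. If we ask only for incomparability, then regularity of the space is enough.

\begin{theorem}
Each point $p$ of a regular space $X$ has a local $\pi$-base whose members are pairwise incomparable. Hence $\pNt{X}=\omega$.
\end{theorem}
\begin{proof}
We may assume that $p$ has no finite local base. Let $\{U_\alpha:\alpha<\kappa\}$ be a local base at $p$ of least cardinality. For some of the $\alpha<\kappa$, we recursively choose a nonempty open $E_\alpha\subseteq U_\alpha$ with $p\notin\overline{E_\alpha}$. If $U_\alpha$ includes an earlier $E_\beta$, then do nothing. Otherwise, consider $U_\alpha$ and the sets $U_\alpha\setminus\overline{E_\beta}$ for earlier $E_\beta$. These neighborhoods of $p$ are too few to be a local base, so some closed neighborhood $C$ of $p$ includes none of them. Then $E_\alpha=U_\alpha\setminus C$ is nonempty and incomparable with each earlier $E_\beta$. In the end, every $U_\alpha$ includes a chosen set.
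\end{proof}

\begin{theorem}\label{THMhausdorff}
CH implies that there is a Hausdorff space $X$ with $\pNt{p,X}>\omega$ for all $p\in X$.
\end{theorem}
\begin{proof}
For a partial function $s$ from $\omega_1$ to $2$, set $[s]=\{x\in 2^{\omega_1}:s\subseteq x\}$. Call $N\subseteq 2^{\omega_1}$ \emph{thin} if each $s\in 2^{<\omega_1}$ has an extension $t\in 2^{<\omega_1}$ with $[t]\cap N=\emptyset$. Let $\cI$ be the ideal of unions of $\omega_1$ thin sets. It contains all singletons. A recursion of length $\omega_1$ shows that it contains no nonempty open set of the product topology.

We claim that each open $O\subseteq 2^{\omega_1}$ is contained in a countable union $H$ of basic open sets such that $H\setminus O$ is thin. Write $O=\bigcup_{e\in F}[e]$, where $F$ is a set of finite partial functions. Take a countable $M\prec H(\omega_2)$ containing $F$, and set $\delta=M\cap\omega_1$ and $H=\bigcup_{e\in F}[e\rest\delta]$. By elementarity, for each $e\in F$ and all large $\gamma<\omega_1$, there is $e'\in F$ with $e'\rest\gamma=e\rest\delta$. So each $s\in 2^{<\omega_1}$ with $[s]\cap H\neq\emptyset$ has an extension $t$ with $[t]\subseteq O$. This proves the claim.

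Let $X$ be $2^{\omega_1}$ with the sets $O\setminus N$, for $O$ open and $N\in\cI$, as its open sets. These are closed under unions because the product topology has weight $\omega_1$. Clearly $X$ is Hausdorff. Let $\cE$ be a local $\pi$-base at $p\in X$. For each $E\in\cE$, choose a countable union $H_E$ of basic open sets of the product with $E\subseteq H_E$ and $H_E\setminus E\in\cI$. Classify the members $E$ of $\cE$ according to $H_E$ and to whether $p\in E$. By CH, there are at most $\omega_1$ classes.

Some class $\cE'$ has, for each $N\in\cI$ with $p\notin N$, a member disjoint from $N$. Otherwise, removing one counterexample $N$ for each class would leave a neighborhood of $p$ including no member of $\cE$. Since singletons are in $\cI$ and no point is isolated, $\cE'$ is infinite. Choose distinct $E_k\in\cE'$ for $k<\omega$, and let $H$ be the common value of $H_{E_k}$. Choose $E\in\cE'$ disjoint from $\bigcup_k(H\setminus E_k)\setminus\{p\}$. Then $E\subseteq E_k$ for all $k$, so $\cE$ is not $\omega^{\mathrm{op}}$-like.
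\end{proof}

\section{Questions}

\begin{question}
Theorems~\ref{THMmain} and~\ref{THMg} use different models. Is $\fss_\omega<\fss_2<\fg$ consistent?
\end{question}

\begin{question}
Can $\Nt{\omega^*}$ be smaller than both $\fg$ and the additivity of the null ideal?
\end{question}

\begin{question}
Is $\omega<\cNt{\omega^*}<\fp$ consistent?
\end{question}

\begin{question}
Can CH be removed from Theorem~\ref{THMhausdorff}?
\end{question}

\end{document}
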